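\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\oA}{\overline{\mathfrak A}}
\newcommand{\oF}{\overline{\mathfrak F}}
\newcommand{\oR}{\overline{\mathfrak R}}
\newcommand{\fin}{{\rm fin}}
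\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\spec}{sp}

\title{Resolvent algebras without particle number conservation:\\
completion, automorphisms and dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buchholz has shown that a field algebra, built from the resolvents of a
non-relativistic Bose field, is stable under particle number preserving
dynamics with pair potentials. He asked what happens if the particle number
is not conserved. We extend his theorem to such dynamics by completing the
field algebra in its natural topology, which adds no new observables. For a
large class of Hamiltonians we give a necessary and sufficient condition for
the stability of the completed algebra. It is satisfied for all locally bounded
traps, for many-body potentials, for the Nelson model with ultraviolet cutoff,
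and after addition of any Wick polynomial with square integrable kernels which
keeps the Hamiltonian essentially selfadjoint. Some enlargement of the field
algebra is unavoidable. In two or more dimensions, and for every non-zero pair
potential of short range, a polynomial in the smeared field leaves the original
algebra stable if and only if it is gauge invariant. In particular, a term
linear in the field destroys its stability.
\end{abstract}

\section{Introduction}

A C*-algebra generated by a canonical Bose field can serve as a kinematical
framework only if it contains the solutions of the Heisenberg equations for the
Hamiltonians of interest. Starting from the resolvent algebra $\fR$ of
\cite{BuGr}, Buchholz constructed an algebra of observables $\oA$ \cite{Bu1} and
a field algebra $\oF$ \cite{Bu2} with this property. His main result
\cite[Thm.~5.3]{Bu2} concerns the Hamiltonians
\begin{equation}\label{eH}
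H = d\Gamma(-\Delta+\kappa^2x^2)+\cV, \qquad
\cV=\iint dx\,dy\; a^*(x)a^*(y)\,V(x-y)\,a(x)a(y),
\end{equation}
where $\kappa\ge0$ and $V\in C_0(\RR^s)$ is real and even. They induce
automorphisms of $\oF$. This action is pointwise continuous on the subspaces
of bounded particle number, and it is norm continuous on a subalgebra which is
dense in the corresponding topology.

\medskip
The proof proceeds sector by sector and so depends on the conservation of
the particle number (gauge invariance). In \cite[Sec.~6]{Bu2} it is posed as an
open problem whether $\oF$ remains stable if a term linear in the field is added
to \eqref{eH}. The same question is raised there for Weyl automorphisms and for
models of Nelson type. The later studies of these algebras known to us, such as
\cite{DLL} on the lattice and \cite{Bu3} in the continuum, retain gauge
invariance. Kanda \cite{Ka} has introduced a different extension of the
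resolvent algebra. It makes no use of the particle number and is stable under
certain bounded perturbations of quadratic dynamics.

\medskip
In this article we remove the hypothesis of gauge invariance. We work with the
closure $\oR$ of the resolvent algebra in the topology used in \cite{Bu2}. It
does not depend on any dynamics. Its gauge invariant part is exactly $\oA$, and
the part on which the gauge group acts norm continuously is exactly $\oF$. Our
first main result, Theorem~\ref{tmain}, gives a necessary and sufficient
condition for the stability of $\oR$ under a large class of dynamics with
creation and annihilation of particles. The condition involves only the first
order of perturbation theory. It implies all continuity properties mentioned
above and, in the gauge invariant case, the stability of $\oF$. Its application
in Corollary~\ref{cmain} contains Buchholz's theorem and admits arbitrary
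locally bounded traps, many-body forces and number changing terms of any degree.

\medskip
Our second main result, Theorem~\ref{tno}, answers the original question in the
negative. If $s\ge2$ and $V\neq0$ has short range, a polynomial in the smeared
field can be added to \eqref{eH} without destroying the stability of $\oF$ only
if it is gauge invariant. For a linear term and $V=0$ the instability is easy to
see. With interaction it is a delicate matter. It shows up only at arbitrarily
high densities, where a repulsive force shifts the energy needed to add a
particle far off resonance and so tends to switch off the perturbation. We
overcome this effect by sending fast, dense clusters of bosons through the
system. They act like instantaneous external potentials and can be used to
exchange the particles near the origin for fresh ones.

\medskip
Our basic tool is a factorization of an ultrapower of Fock space into the
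original space and a space of particles at infinity. It is a variant of the
clustering argument in \cite[Lem.~3.4]{Bu1} and is close to ideas of
Derezi\'nski and G\'erard \cite{DG}, Georgescu \cite{Ge} and Lewin \cite{Le}.
The reduction to first order by subdivision of the time interval appears for
bounded generators in \cite[Lem.~A.6]{Bu2} and \cite{Ka}. We use Baire category
arguments in the manner of Pettis \cite{Pe}; automatic continuity also underlies
Siebert's non-invariance theorem for the CAR algebra \cite{Si}. The clusters are
treated by Hepp's method \cite{He,GV}, and the appearance of line integrals of
the potential at high velocities is familiar from inverse scattering \cite{EW}.

\medskip
Section~2 fixes the notation. The algebra $\oR$ is analyzed in Sec.~3, and its
unitarily implemented automorphisms are determined in Sec.~4. Section~5 contains
the stability theorem and Sec.~6 the instability theorem. The cases which remain
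open are listed in the conclusions. The estimates on fast clusters are proved in
the appendix.

\section{Preliminaries}

Let $\cF=\bigoplus_n\cF_n$ be the symmetric Fock space over $\cF_1=L^2(\RR^s)$,
with vacuum $\Omega$ and number operator $N$. We write $P_n=1(N\le n)$,
$\cF_\fin=\bigcup_nP_n\cF$ and $\cD=C_c^\infty(\RR^s)$. The symbol $a^\#$ stands
for $a$ or $a^*$, the field is $\phi(f)=a^*(f)+a(f)$, and $\Gamma,d\Gamma$ denote
second quantization. For a closed subspace $L\subset\cF_1$ we use the
factorization $\cF=\cF(L)\otimes\cF(L^\perp)$ to regard operators on $\cF(L)$,
such as its number operator $N_L$, as operators on $\cF$. The gauge
transformations are $\gamma_u=\Ad e^{iuN}$. The harmonics of a bounded operator
$F$ are $F_m=(2\pi)^{-1}\int_0^{2\pi}du\,e^{-imu}\gamma_u(F)$, $m\in\ZZ$.
Integrals of operators are understood in the strong sense.

\medskip
The resolvent algebra $\fR$ is the C*-algebra generated by
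$(i\lambda+\phi(f))^{-1}$, where $\lambda\in\RR\setminus\{0\}$ and $f\in\cD$. It
is irreducible, and it contains the compact operators on $\cF(L)$ for every
finite dimensional $L\subset\cD$ \cite[Thm.~5.4]{BuGr}. Let $\fA$ be its gauge
invariant part. The observable algebra $\oA$ consists of the bounded operators
$A$ with $AP_n\in\fA P_n$ for all $n$. The field algebra $\oF$ is the C*-algebra
generated by $\oA$ and the isometry $W_f=a^*(f)(1+a^*(f)a(f))^{-1/2}$, for any
normalized $f\in\cD$ \cite[Prop.~3.3]{Bu2}. Following \cite{Bu2}, we use the
prefix ``lct'' for the locally convex topology given by the seminorms
\[
\|F\|_n=\|FP_n\|+\|F^*P_n\|,\qquad n\in\NN_0 .
\]
A bounded lct-convergent sequence converges strongly, together with its adjoints.

\medskip
By a \emph{matrix} we mean a family $X=(X_{kl})$ of bounded operators
$X_{kl}:\cF_l\to\cF_k$, regarded as a sesquilinear form on $\cF_\fin$. A bounded
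operator $w:\cF_l\to\cF_k$ determines the Wick monomial
\[
\Op(w)=(k!\,l!)^{-1/2}\int dx\,dy\;w(x;y)\,
a^*(x_1)\cdots a^*(x_k)\,a(y_1)\cdots a(y_l).
\]
It vanishes on $\cF_n$ for $n<l$. On $\cF_{l+j}$ it is, by definition,
$\binom{k+j}{k}^{1/2}\binom{l+j}{l}^{1/2}\,w\otimes1$ followed by
symmetrization; in particular it equals $w$ on $\cF_l$. By recursion in $k+l$,
every matrix has a unique expansion $X=\sum_{k,l}\Op(x_{kl})$, where only
finitely many terms contribute to each block. We call the bounded operators
$x_{kl}$ the \emph{kernels} of $X$. The commutation relations give
\begin{equation}\label{ecomm}
[a(f),\Op(w)]=\Op(a(f)w).
\end{equation}

Finally, let $H$ be any selfadjoint operator with core $\cC$. Given a vector
$\Phi$ and $T,\varepsilon>0$, there is a polynomial $\sigma\mapsto p(\sigma)$
with coefficients in $\cC$ such that
\begin{equation}\label{ecore}
\|p(\sigma)-e^{-i\sigma H}\Phi\|\le\varepsilon,\qquad
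\|(i\partial_\sigma-H)p(\sigma)\|\le\varepsilon,\qquad|\sigma|\le T .
\end{equation}
To see this, approximate $\Phi$ by a vector of bounded spectral support,
truncate the exponential series, and approximate its coefficients in the graph
norm.

\section{Particles at infinity, tensors and observables}

Fix a free ultrafilter $\omega$ on $\NN$. The ultrapower $\cF^\omega$ is the
Hilbert space of classes $[\Psi_j]$ of bounded sequences in $\cF$, with scalar
product $\lim_\omega\langle\Psi_j,\Psi'_j\rangle$. Bounded sequences of operators
act on it componentwise, and $F^\omega$ denotes the action of the constant
sequence $F$. We are interested in the subspace
\[
\cT=\textstyle\bigoplus_n\cF_n^\omega\subset\cF^\omega .
\]
A matrix $X$ defines the matrix $X^\omega=(X_{kl}^\omega)$ on the algebraic
direct sum $\cT_\fin$. Put
\[
\cM_n=\{\xi\in\cF_n^\omega: a(f)^\omega\xi=0\text{ for all }f\in\cF_1\},
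\qquad \cM=\textstyle\bigoplus_n\cM_n .
\]
The vectors in $\cM$ describe particles which have escaped to infinity in phase
space.

\begin{lemma}
The map $a^*(f_1)\cdots a^*(f_k)\Omega\otimes\xi\mapsto
a^*(f_1)^\omega\cdots a^*(f_k)^\omega\xi$ extends to a unitary operator
$\cF\otimes\cM\to\cT$. With this identification,
\[
a^\#(f)^\omega=a^\#(f)\otimes1,\qquad
\cF_n^\omega=\textstyle\bigoplus_{k=0}^n\cF_k\otimes\cM_{n-k},
\]
and $\cF_n\otimes\cM_0$ is the space of constant sequences in $\cF_n$.
\end{lemma}

\begin{proof}
The operators $a^\#(f)^\omega$ satisfy the canonical commutation relations on
$\cT_\fin$, so the map is isometric and intertwines them as stated. A vector in
$\cF_n^\omega$ which is orthogonal to all spaces $a^*(f)^\omega\cF_{n-1}^\omega$
lies in $\cM_n$. Surjectivity follows by induction in $n$. The last assertion
holds because $\cM_0=\CC\Omega$.
\end{proof}

If $S_j$ are unitaries on $\cF_1$ which tend weakly to $0$, then
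\begin{equation}\label{einf}
[\Gamma(S_j)\Psi]\in\cM,\qquad\Psi\in\cF ,
\end{equation}
as one checks on product vectors. In particular $\cM_n\ne\{0\}$ for all $n$.

\medskip
We call a matrix $X$ \emph{kinematical} if $X^\omega=X\otimes1$, that is, if it
is insensitive to particles at infinity. The compression of
$X^\omega-X\otimes1$ to $\bigoplus_{k\le n}\cF_k^\omega$ has norm at most
$2\|P_nXP_n\|$. So this property is preserved under blockwise norm limits. The
next lemma extends the description of observables in \cite[Sec.~3]{Bu1}.

\begin{lemma}\label{lkin}
For a matrix $X$ the following statements are equivalent.

(i) $X$ is kinematical.

(ii) All kernels of $X$ are compact.

(iii) $X$ is a blockwise norm limit of polynomials in $a^\#(f)$, $f\in\cD$.
\end{lemma}

\begin{proof}
(ii) $\to$ (iii): A compact kernel is a norm limit of operators
$\cF_l(L)\to\cF_k(L)$, extended by $0$, with finite dimensional $L\subset\cD$.
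Their Wick monomials are polynomials.

(iii) $\to$ (i): Polynomials are kinematical by the preceding lemma.

(i) $\to$ (ii): Suppose that $x_{kl}$ is not compact, with $l$ minimal. By the
implications just proved we may subtract all monomials with smaller $l$. Then
$X$ vanishes on $\cF_i$ for $i<l$, and $X_{kl}=x_{kl}$. Choose a weakly null
sequence $\Psi_j\in\cF_l$ with $\inf_j\|x_{kl}\Psi_j\|>0$. Its class is
orthogonal to the constant sequences, so it lies in
$\bigoplus_{i<l}\cF_i\otimes\cM_{l-i}$. It is therefore annihilated by
$X\otimes1$, but not by $X^\omega$.
\end{proof}

\noindent\textbf{Definition:} $\oR$ is the lct-closure of $\fR$ in $\cB(\cF)$. A
bounded operator $F$ is \emph{tight} if
$\|(1-P_M)FP_n\|+\|(1-P_M)F^*P_n\|\to0$ as $M\to\infty$, for every $n$.

\medskip
An operator $F$ is tight if and only if $\cT$ reduces $F^\omega$. One direction
is clear. For the other, note that unit vectors $\Psi_j\in P_n\cF$ with
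$\inf_j\|(1-P_j)F\Psi_j\|>0$ give $F^\omega[\Psi_j]\notin\cT$.

\begin{proposition}\label{pR}
(i) $\oR$ is the set of bounded operators which are tight and kinematical. It is
an lct-separable C*-algebra and contains $\cB(\cF(L))$ for all finite
dimensional $L\subset\cF_1$.

(ii) The gauge invariant elements of $\oR$ form the algebra $\oA$. The elements
$F$ for which $u\mapsto\gamma_u(F)$ is norm continuous form the algebra $\oF$,
which is lct-dense in $\oR$.
\end{proposition}

\begin{proof}
Let $\fG$ be the set of tight kinematical operators. It is lct-closed. It is a
C*-algebra, since $F\mapsto F^\omega\!\upharpoonright\cT$ and
$F\mapsto F\otimes1$ are homomorphisms on the algebra of tight operators.

Let $L$ be finite dimensional, $F\in\cB(\cF(L))$ and $E_M=1(N_L\le M)$. The
operator $E_MFE_M$ is tight and has kernels of finite rank, so it lies in $\fG$.
Since $P_n\le E_n$ and $E_n$ has finite rank on $\cF(L)$, these operators are
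lct-convergent to $F$. Hence $F\in\fG$. It follows that $\fG$ contains $\fR$,
$\oR$, $\oA$ and $W_f$, and therefore $\oF$.

Conversely, let $F\in\fG$. The harmonic $F_m$ has the kernels of $F$ with
$k-l=m$, and no others. Approximating them as in Lemma~\ref{lkin}, we find for
given $n,\varepsilon$ a polynomial $Q$ over a finite dimensional $L\subset\cD$
which changes the particle number by $m$ and satisfies $\|F_m-Q\|_n<\varepsilon$.
The same bound holds for $E_MQE_M\in\fR$ if $M\ge n+|m|$. Thus $F_m\in\oR$.
Moreover $F_0\in\oA$, because $\fA P_n$ is the image of a C*-algebra under a
homomorphism and hence closed. Applying this to $F_mW_f^{*m}$ gives
$F_m=(F_mW_f^{*m})W_f^m\in\oF$ for $m>0$. For $m<0$ one takes adjoints.

By tightness, $u\mapsto\gamma_u(F)$ is lct-continuous. So the Fej\'er means of
$\sum_mF_m$ are lct-convergent to $F$. This shows that $\fG=\oR$ and that $\oF$
is lct-dense. If $u\mapsto\gamma_u(F)$ is norm continuous, the means converge in
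norm and $F\in\oF$. The converse is clear from the generators of $\oF$.
Separability follows since the spaces $L$ above may be taken from a fixed
increasing sequence with dense union.
\end{proof}

Thus $\oR$ has the same observables and the same tensors under the gauge group
as $\oF$. It is a small subalgebra of $\cB(\cF)$. Evaluating $F^\omega$ on
$\cF\otimes\cM_{M+1}$, one finds
\begin{equation}\label{etail}
\|F\|=\|(1-P_M)F(1-P_M)\|,\qquad F\in\oR,\ M\in\NN_0 ,
\end{equation}
so it contains no compact operator apart from $0$. The proposition also
describes the three algebras in terms of the Hilbert space $\cF_1$ alone. They
are thereby defined for several species of bosons, and Secs.~3, 4 and
Theorem~\ref{tmain} apply to that case without change.

\section{Automorphisms and gauge continuity}

By tightness, multiplication is jointly lct-continuous on bounded subsets of
$\oR$. An lct-Cauchy sequence of unitaries converges to a unitary. So the unitary
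group $\cU$ of $\oR$ is a completely metrizable topological group, and so is its
closed subgroup $\cU\cap\oA$. We apply Baire's theorem to both groups. The first
application determines all unitarily implemented automorphisms of $\oR$.

\begin{proposition}\label{paut}
A unitary $U$ on $\cF$ satisfies $\Ad U(\oR)=\oR$ if and only if it is tight and
$U^\omega\!\upharpoonright\cT=U\otimes U_\infty$ for some unitary $U_\infty$ on
$\cM$. In this case $U\in\oR$ if and only if $U_\infty=1$.
\end{proposition}

\begin{proof}
Sufficiency and the last statement follow from Proposition~\ref{pR}. Assume
that $\Ad U(\oR)=\oR$ and fix $n,\varepsilon$. For an lct-dense sequence
$F^{(k)}\in\oR$, the closed sets
$\{Z\in\cU:\|(U^*ZU-F^{(k)})P_n\|\le\varepsilon\}$ cover $\cU$. One of them has
an interior point $Z_0$. Comparing $Z_0Z$ with $Z_0$, we find an $M$ such that
$\|(Z-1)UP_n\|\le2\varepsilon$ for all $Z\in\cU$ with $\|Z-1\|_M=0$. Take
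$Z=1-2\cdot1(N_L>M)$ and let the finite dimensional space $L$ increase to
$\cF_1$. This gives $\|(1-P_M)UP_n\|\le\varepsilon$. The same argument applies
to $U^*$, so $U$ is tight. Now $(U^*\otimes1)U^\omega$ is a unitary on $\cT$
which commutes with $\oR\otimes1$. By irreducibility it has the form
$1\otimes U_\infty$.
\end{proof}

The second application shows that a unitary in $\oR$ preserves the field algebra
only if it belongs to it.

\begin{proposition}\label{pnorm}
If $Z\in\cU$ and $Z\,\oA\,Z^*\subset\oF$, then $Z\in\oF$.
\end{proposition}

\begin{proof}
Put $Y_u=Z^*\gamma_u(Z)\in\cU$. For $A\in\oA$ we have
$\|[Y_u,A]\|=\|\gamma_u(ZAZ^*)-ZAZ^*\|\to0$ as $u\to0$. So, for given
$\varepsilon>0$, the closed sets
\[
\{A\in\cU\cap\oA:\ \|[Y_u,A]\|\le\varepsilon\text{ for }|u|\le1/k\},
\qquad k\in\NN,
\]
cover $\cU\cap\oA$. As before, there are $M$ and $\delta>0$ such that
$\|[Y_u,A]\|\le2\varepsilon$ for $|u|\le\delta$ and all $A\in\cU\cap\oA$ with
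$\|A-1\|_M=0$.

Let $e_1,e_2,\dots$ be an orthonormal basis of $\cF_1$, let $L_i$ be the span of
its first $i$ members, and let $S_j$ interchange $e_k$ and $e_{k+j}$ for
$k\le j$, fixing the other basis vectors. For $i\ge2j$ we may take
$A=1(N_{L_i}\le M)+1(N_{L_i}>M)\,\Gamma(S_j)$. In the limit $i\to\infty$ we obtain
\[
\|(1-P_M)\,[Y_u,\Gamma(S_j)]\,(1-P_M)\|\le2\varepsilon .
\]
Since $\Gamma(S_j)\in\oR$, relation \eqref{etail} yields
$\|Y_u-\Gamma(S_j)^*Y_u\Gamma(S_j)\|\le2\varepsilon$. By \eqref{einf}, the second
operator converges weakly along $\omega$ to $\langle\Omega,Y_u\Omega\rangle1$.
Hence $\|Y_u-\langle\Omega,Y_u\Omega\rangle1\|\le2\varepsilon$ for
$|u|\le\delta$. As $\langle\Omega,Y_u\Omega\rangle\to1$ for $u\to0$, the function
$u\mapsto\gamma_u(Z)$ is norm continuous, and $Z\in\oF$ by Proposition~\ref{pR}.
\end{proof}

Weyl operators with different arguments have distance $2$. So no Weyl operator
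$e^{i\phi(g)}$ with $g\ne0$ maps $\oA$ into $\oF$ by its adjoint action, whereas
all of them belong to $\oR$.

\medskip
We will also need the fact that $\oR$ becomes independent of its images under
transformations which move all particles to infinity.

\begin{lemma}\label{lind}
Let $Y_1,Y_2\in\cU$ and $K_j=\Gamma(S_j)$, where the unitaries $S_j$ tend weakly
to $0$. If the spectra of all operators $Y_1K_j^*Y_2K_j$ lie in a closed set
$\Sigma$, then $\spec(Y_1)\cdot\spec(Y_2)\subset\Sigma$.
\end{lemma}

\begin{proof}
Let $K$ be the unitary on $\cT$ given by the sequence $K_j$. By \eqref{einf},
$\iota(\Phi\otimes\Psi)=\Phi\otimes[K_j^*\Psi]$ defines an isometry
$\cF\otimes\cF\to\cT$. Since creation operators commute, one has
$K\iota(\Phi\otimes\Psi)=\Psi\otimes[K_j\Phi]$, first for product vectors
$\Phi,\Psi$ and then in general. Hence
$Y_1^\omega K^*Y_2^\omega K\,\iota=\iota\,(Y_1\otimes Y_2)$. For
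$z\notin\Sigma$ the operators $Y_1K_j^*Y_2K_j-z$ are bounded below in modulus by
${\rm dist}(z,\Sigma)$. So the same holds for $Y_1\otimes Y_2-z$.
\end{proof}

\section{Interactions and dynamics}

A selfadjoint operator $H_0$ is said to be \emph{admissible} if it commutes with
$N$ and if $\Ad e^{itH_0}$ leaves $\oF$ invariant and acts pointwise
lct-continuously on it. This action preserves the seminorms, so it has the same
properties on $\oR$. The basic examples are the operators $H_0=d\Gamma(h)$ with
arbitrary selfadjoint $h$ \cite[Thm.~5.2]{Bu2}.

An \emph{interaction} is a hermitian matrix $I$ such that $I_{kl}=0$ for
$|k-l|>d$, for some $d$. It defines a symmetric operator on $\cF_\fin$. We
consider $H_0+I$ on $\cD_0=D(H_0)\cap\cF_\fin$ and put
\[
I(\sigma)=e^{i\sigma H_0}Ie^{-i\sigma H_0},\qquad
X(t,\tau)=\int_\tau^td\sigma\,I(\sigma).
\]
The following condition prevents the particles at infinity from multiplying
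without bound in finite time. It does not restrict the kinematical part of the
interaction.

\medskip\noindent
\textbf{Definition:} An interaction is \emph{tame} if it is a sum $I=I'+I''$ of
interactions with the following properties. The term $I''$ is kinematical,
$I'\Omega=0$, and for all $n$ and $\varepsilon>0$ there is an operator $\chi$
which commutes with the unitaries $e^{itH_0}$ and satisfies, for some $M$,
\begin{equation}\label{etame}
P_n\le\chi\le P_M,\qquad\|[I',\chi]\|\le\varepsilon .
\end{equation}

If such cutoffs exist for $I$ itself, then $H=H_0+I$ is essentially selfadjoint
on $\cD_0$. For if $\Psi\in D(H^*)$, then $\chi\Psi\in\cD_0$ and
$H\chi\Psi=\chi H^*\Psi+[I,\chi]\Psi$. For a gauge invariant interaction one can
take $\chi=P_n$, so the hypotheses on $I$ in the next theorem are then void.

\begin{theorem}\label{tmain}
Let $H_0$ be admissible, let $I$ be a tame interaction, and let $H=H_0+I$ be
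essentially selfadjoint on $\cD_0$. The following statements are equivalent.

\smallskip
(i) $\Ad e^{itH}(\oR)=\oR$ for all $t\in\RR$.

(ii) $[a(f),X(t,0)]$ is kinematical for all $f\in\cF_1$ and $t\in\RR$.

\smallskip\noindent
If they hold, one has in addition:

\smallskip
(a) The functions $t\mapsto\Ad e^{itH}(F)$, $F\in\oR$, are lct-continuous. They
are norm continuous for $F$ in an invariant, lct-dense sub-C*-algebra.

(b) If $I$ is gauge invariant, (i) and (a) also hold with $\oF$ in place of $\oR$.

(c) If $J$ is a kinematical interaction and $H+J$ is essentially selfadjoint on
$\cD_0$, then $H+J$ satisfies (i) and (a), and $e^{it(H+J)}e^{-itH}\in\oR$.
\end{theorem}

\noindent\textbf{Remark:} Let $H_0=d\Gamma(h)$ and let $w_{kl}$ be the kernels of
$I$. By \eqref{ecomm} and Lemma~\ref{lkin}, condition (ii) says that
\begin{equation}\label{ecrit}
a(f)\int_0^td\sigma\;e^{i\sigma H_0}w_{kl}\,e^{-i\sigma H_0}:\
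\cF_l\to\cF_{k-1}\quad\text{is compact}
\end{equation}
for all $f$, $t$, $k\ge1$ and $l\ge0$. For gauge invariant $I$, the stability of
$\oF$ implies (i) by density. So in that case (ii) is necessary and sufficient
for the stability of $\oF$ as well.

\begin{proof}
Put $Z(t,\tau)=e^{itH_0}e^{-i(t-\tau)H}e^{-i\tau H_0}$. Differentiation in $\tau$
gives
\[
Z(t,\tau)\Psi=\Psi-i\int_\tau^td\sigma\,Z(t,\sigma)I(\sigma)\Psi
\]
for $\Psi\in\cD_0$, and by continuity for $\Psi\in\cF_\fin$. Iterating once, we
obtain
\begin{equation}\label{efirst}
\|(Z(t,\tau)-1+iX(t,\tau))P_n\|\le C_n|t-\tau|^2,\qquad
\|X(t,\tau)P_n\|\le C_n|t-\tau| .
\end{equation}

(i) $\to$ (ii): Let $F=a(f)\,1(N_{\CC f}\le M)\in\oR$. The operators
$Z(t,\tau)^*FZ(t,\tau)-F$ lie in $\oR$. By \eqref{efirst}, each of their blocks
agrees with that of $i[X(t,\tau),F]$ up to $O(|t-\tau|^2)$. Summing over finer
and finer partitions of $[0,t]$, we see that $[X(t,0),F]$ is kinematical. For
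$M\ge n+d$ its compression by $P_n$ is that of $[X(t,0),a(f)]$, and (ii) follows.

\medskip
(ii) $\to$ (i): Write $X=X(t,\tau)$. By (ii), the hermitian matrix
$X^\omega-X\otimes1$ commutes on $\cT_\fin$ with all $a(f)\otimes1$, hence also
with all $a^*(f)\otimes1$. So it maps $\cM\cap\cT_\fin$ into itself, and its
restriction $X_\infty$ to this space satisfies
\[
X^\omega=X\otimes1+1\otimes X_\infty .
\]
Decompose $X=X'+X''$ according to $I=I'+I''$. By Lemma~\ref{lkin}, $I''$ is a
blockwise norm limit of operators in $\oF$. Since $H_0$ is admissible,
$I''(\sigma)$ is kinematical and blockwise norm continuous in $\sigma$. So $X''$
is kinematical, and $X'^\omega=X'\otimes1+1\otimes X_\infty$. As $X'\Omega=0$, the
projection $E$ from $\cT$ onto $\cM=\Omega\otimes\cM$ satisfies
\begin{equation}\label{eE}
EX'^\omega=X_\infty E .
\end{equation}

Fix $T>0$ and $0<\varepsilon\le1$. Call a curve $\psi$ of vectors with uniformly
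bounded particle number an $\varepsilon$-solution for a family $G(t,\tau)$ if,
for some $C$,
\[
\|\psi(t)-\psi(\tau)+iG(t,\tau)\psi(\tau)\|\le\varepsilon(t-\tau)+C(t-\tau)^2,
\qquad0\le\tau\le t\le T .
\]
Given a unit vector $\Phi\in\cF$, choose $p$ as in \eqref{ecore} with
$\cC=\cD_0$. Then $\Phi(t)=e^{itH_0}p(t)$ is an $\varepsilon$-solution for $X$,
and $\|\Phi(t)-Z(t,0)\Phi\|\le\varepsilon$.

Next let $\xi=[\xi_j]\in\cM_n$, where the $\xi_j\in\cF_n$ are unit vectors. Choose
$\chi$ as in \eqref{etame}. Let $Z'(t)$ be the unitary propagator of the bounded
generator $P_MI'(t)P_M$, with $Z'(0)=1$. Since $Z'(t)\xi_j\in P_M\cF$ and
$\chi P_M=\chi$,
\[
\|(\partial_t+iI'(t))\,\chi Z'(t)\xi_j\|
=\|[I'(t),\chi]\,Z'(t)\xi_j\|\le\varepsilon .
\]
So $\chi Z'(t)\xi_j$ is an $\varepsilon$-solution for $X'$, with $C$ independent
of $j$. By \eqref{eE}, the curve $\xi(t)=E\,[\chi Z'(t)\xi_j]$ is an
$\varepsilon$-solution for $X_\infty$. It satisfies $\xi(0)=\xi$ and
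$\|\xi(t)\|\le1$.

It follows that $\psi(t)=\Phi(t)\otimes\xi(t)$ is a $3\varepsilon$-solution for
$X^\omega$. The bounds \eqref{efirst} pass to the ultrapower and give
\[
\|Z(T,t)^\omega\psi(t)-Z(T,\tau)^\omega\psi(\tau)\|
=\|\psi(t)-Z(t,\tau)^\omega\psi(\tau)\|
\le3\varepsilon(t-\tau)+C'(t-\tau)^2 .
\]
Summing over fine partitions of $[0,T]$, we arrive at
\[
\|Z(T,0)^\omega(\Phi\otimes\xi)-Z(T,0)\Phi\otimes\xi(T)\|\le(3T+2)\varepsilon .
\]
The vectors $\xi(T)$ depend neither on $\Phi$ nor on $I''$. By this estimate they
converge as $\varepsilon\to0$. Thus
$Z(T,0)^\omega\!\upharpoonright\cT=Z(T,0)\otimes Z_\infty$, where the isometry
$Z_\infty$ does not depend on $I''$. Negative $T$ are treated in the same way.
Now $e^{-iTH}=e^{-iTH_0}Z(T,0)$, and $e^{-iTH_0}$ factorizes by
Proposition~\ref{paut}. So both operators $(e^{\pm iTH})^\omega$ leave $\cT$
invariant and factorize there. The same proposition gives (i).

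\medskip
(a) We have $\Ad e^{itH}(F)=Z(0,t)\Ad e^{itH_0}(F)\,Z(t,0)$. By \eqref{efirst},
$Z(t,0)$ is lct-convergent to $1$ as $t\to0$. Since $F$ is tight, this gives
lct-continuity at $t=0$, and the group law gives it at all times. The elements
with norm continuous orbits form an invariant C*-algebra. It contains the
integrals $\int dt\,k(t)\Ad e^{itH}(F)$, $k\in C_c(\RR)$, which are lct-limits of
Riemann sums. These integrals approach $F$ if $k$ tends to the Dirac measure.

(b) The dynamics and the integration in (a) now commute with the gauge
transformations. So they preserve $\oF$ by Proposition~\ref{pR}(ii).

(c) The interaction $I+J$ is tame, with the same $I'$. It satisfies (ii) because
$\int_0^td\sigma\,J(\sigma)$ is kinematical. It leads to the same operators
$Z_\infty$, so the statement follows from Proposition~\ref{paut}.
\end{proof}

Condition \eqref{ecrit} is verified in applications by means of a local
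compactness property of the single particle dynamics. For harmonic traps it
follows from the explicit form of the motion, cf.\ \cite[Lem.~A.8]{Bu2}. It holds
in fact without any condition on the potential at infinity.

\begin{lemma}\label{lloc}
Let $V_1\in L^\infty_{\rm loc}(\RR^s)$ be real, let $h$ be any selfadjoint
extension of $(-\Delta+V_1)\upharpoonright\cD$, and let $B$ be a ball. For
$k\ge1$ and $T>0$, the map
$\Psi\mapsto\big(\sigma\mapsto1_{B^k}\,e^{-i\sigma d\Gamma(h)}\Psi\big)$ is
compact from $\cF_k$ to $L^2([-T,T],\cF_k)$.
\end{lemma}

\begin{proof}
By a shift in time we may consider the interval $[0,T]$. Let first $k=1$ and
$h=-\Delta$. The kernel of $1_Be^{i\sigma\Delta}1_B$ is bounded by
$C|\sigma|^{-s/2}$. So the positive operator
$\int_0^Td\sigma\,e^{-i\sigma\Delta}1_Be^{i\sigma\Delta}$ has a compact square,
and the claim follows.

For general $h$, let $\psi_j$ be a weakly null sequence of unit vectors and
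$u_j(\sigma)=e^{-i\sigma h}\psi_j$. Let $\eta_R=\eta(\cdot/R)$, where $\eta\in\cD$
equals $1$ near $0$ and $R$ is so large that $\eta_R=1$ on $B$. In the sense of
distributions,
\[
(i\partial_\sigma+\Delta)(\eta_Ru_j)
=(V_1\eta_R-\Delta\eta_R)u_j+2\nabla\cdot(u_j\nabla\eta_R).
\]
We apply Duhamel's formula. The contributions of the initial value and of the
first source term tend to $0$ in $L^2([0,T]\times B)$, by the free case and
dominated convergence. For the second source term we use the smoothing estimate
of Kenig, Ponce and Vega \cite{KPV} in the form
\[
\sup_{x_1}\Big\|\partial_1\!\int_0^\sigma d\tau\,e^{i(\sigma-\tau)\Delta}G(\tau)
\Big\|_{L^2(d\sigma\,dx')}\le C\int dx_1\,\|G\|_{L^2(d\sigma\,dx')},
\qquad x=(x_1,x').
\]
(It follows by Fourier transformation in $\sigma$ and $x'$, since the kernel of
$\partial_1(-\partial_1^2-z)^{-1}$ is bounded by $1/2$ for all non-real $z$.) For
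$G=1_{[0,T]}\,u_j\,\partial_1\eta_R$ the right hand side is $O(R^{-1/2})$,
uniformly in $j$, and likewise for the other coordinates. Since $R$ is arbitrary,
$u_j\to0$ in $L^2([0,T]\times B)$.

Finally, let $\pi$ be a projection of finite rank such that the map for $k=1$ has
norm at most $\varepsilon$ on $(1-\pi)\cF_1$. Writing $1-\pi^{\otimes k}$ as a sum
of $k$ terms, each with a factor $1-\pi$, one sees that the map for general $k$
lies within $k\varepsilon$ of a map of finite rank.
\end{proof}

We can now state the extension of Buchholz's theorem in concrete terms.

\begin{corollary}\label{cmain}
Let $h$ be as in Lemma~\ref{lloc}. For $k\ge2$ let $V_k(x_1,\dots,x_k)$ be bounded,
measurable, real and symmetric, and let it tend to $0$ if $x_1$ stays bounded and
$\max_i|x_i|\to\infty$. Put
\[
H=d\Gamma(h)+\textstyle\sum_{k\ge2}\Op(V_k).
\]
Let $J$ be a hermitian Wick polynomial of any degree with compact (for instance
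square integrable) kernels, such that $H+J$ is essentially selfadjoint on $\cD_0$.
This is automatic if $J$ has degree at most two. Then $H+J$ has the properties
(i) and (a) of Theorem~\ref{tmain}, and $e^{it(H+J)}e^{-itH}\in\oR$. If $J$ is
gauge invariant, (i) and (a) also hold for $\oF$.
\end{corollary}

\begin{proof}
By the theorem it suffices to check \eqref{ecrit} for $w_{kk}=V_k$. The operator
in question is
$\int_0^td\sigma\,e^{i\sigma H_0}a(f_\sigma)V_k\,e^{-i\sigma H_0}$ with
$f_\sigma=e^{-i\sigma h}f$. The functions $f_\sigma$ form a compact set, so they
are uniformly small in norm outside some ball. Hence
$\|a(f_\sigma)V_k(1-1_{B^k})\|$ is uniformly small for large balls $B$, and
compactness follows from Lemma~\ref{lloc}.

Let $c:[0,\infty)\to[0,1]$ be a Lipschitz function of compact support which equals
$1$ on $[0,1]$. If $J$ has degree at most two, $\chi=c(M^{-1}\ln(2+N))$ satisfies
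$\|[J,\chi]\|=O(1/M)$. This implies essential selfadjointness, as explained above.
\end{proof}

The Hamiltonians \eqref{eH} are the special case $V_1=\kappa^2x^2$,
$V_2=2V(x_1-x_2)$, with all other terms absent. We give two further examples.

\medskip\noindent
\emph{The Nelson model.} Consider two species, with
$\cF_1=L^2(\RR^s)\oplus L^2(\RR^s)$ and $H_0=d\Gamma(h\oplus h_2)$. Here $h$ is
as in Lemma~\ref{lloc} and $h_2$ is any selfadjoint operator, for instance the
massless dispersion $\sqrt{-\Delta}$. For $\varrho\in L^2(\RR^s)$ let
\[
I=\int dx\;a_1^*(x)a_1(x)\,\phi_2(\varrho(\cdot-x)).
\]
The cutoffs $\chi=1(N_1\le n)\,c(N_2/M)$ satisfy $\|[I,\chi]\|=O(M^{-1/2})$. So
$I$ is tame and $H_0+I$ is essentially selfadjoint. The kernels of $I$ are
$w:\psi(x)\mapsto\psi(x)\varrho(y-x)$ and $w^*$, and \eqref{ecrit} is trivial for
$w^*$. If $f$ belongs to the first species, $a(f)w$ is a Hilbert--Schmidt
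operator. If $f$ belongs to the second, $a(f)w$ multiplies $\psi(x)$ by
$\langle f,\varrho(\cdot-x)\rangle$. This function lies in $C_0(\RR^s)$ and
depends continuously on $f$, so Lemma~\ref{lloc} applies as before. Thus $\oR$ is
stable under the Nelson dynamics. No infrared condition beyond $\varrho\in L^2$ is
needed.

\medskip\noindent
\emph{The $P(\phi)_2$ model with spatial cutoff.} For a polynomial $P$ which is
bounded below, the interaction has square integrable kernels, and the Hamiltonian
is essentially selfadjoint on $C^\infty(H_0)$ \cite{SH}. The mass is positive, so
$N\le CH_0$ and $\cD_0$ is a core as well. Theorem~\ref{tmain}(c) applies.

\section{Instability of the field algebra}

We return to the Hamiltonians $H$ in \eqref{eH} and ask whether the passage from
$\oF$ to a larger algebra can be avoided. The potential is said to have
\emph{short range} if
\[
\int_0^\infty dr\,\nu(r)<\infty,\qquad \nu(r)=\sup_{|x|\ge r}|V(x)| .
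\]
No sign or smoothness condition is imposed. By a \emph{local perturbation} we mean
a hermitian polynomial $J$ in the operators $a^\#(f)$, $f\in\cD$, such that
$H_J=H+J$ is essentially selfadjoint on $\cD_0$. Every field $\phi(g)$,
$g\in\cD$, is of this kind. We put $\tau_\kappa=\pi/(2\kappa)$ and
$\tau_0=\infty$.

\begin{theorem}\label{tno}
Let $s\ge2$, let $V\ne0$ have short range, and let $J$ be a local perturbation.
The following statements are equivalent.

\smallskip
(i) $J$ is gauge invariant.

(ii) $\Ad e^{itH_J}(\oF)=\oF$ for all $t\in\RR$.

(iii) $\Ad e^{itH_J}(\oA)\subset\oF$ for some $t$ with $0<|t|<\tau_\kappa$.

\smallskip\noindent
For $J=\phi(g)$, $g\in\cD$, the same holds if $V=0$, in any dimension.
\end{theorem}

The proof rests on a comparison of two local perturbations $J,J'$. Put
\[
Y(t)=e^{itH_J}e^{-itH_{J'}},\qquad\Sigma(t)=\spec Y(t).
\]
By Corollary~\ref{cmain}, $Y(t)\in\cU$. We show that the interaction forces these
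spectra to grow multiplicatively in time.

Let $D(f)=\exp(a^*(f)-a(f))$, and let $K_\vartheta=\Gamma(e^{-i\vartheta})$ for real
measurable functions $\vartheta$. Given a normalized $\varphi\in\cD$ and
$q\in\RR^s\setminus\{0\}$, we put
\begin{equation}\label{ecluster}
D_m=D(\sqrt m\,e^{imq\cdot x}\varphi),\qquad v=2V*|\varphi|^2,\qquad
\vartheta_\pm(x)=\int_0^{\pm\infty}d\theta\;v(x-2\theta q).
\end{equation}
The operator $D_m$ adds a cluster of about $m$ particles with velocity $2mq$. The
cluster passes the origin in a time of order $1/m$. According to the next
proposition, which is proved in the appendix, its only effect on the other
particles is a phase factor.

\begin{proposition}\label{pkick}
Let $V$ have short range and let $0<T<\tau_\kappa$. There is a number $q_0$,
depending only on $\|V\|_\infty$, $\kappa$ and $T$, such that for $|q|\ge q_0$ and
$0<\pm t\le T$
\[
\lim_{m\to\infty}D_m^*\,Y(t)\,D_m=K_{\vartheta_\pm}^*Y(t)\,K_{\vartheta_\pm}
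\]
in the strong operator topology.
\end{proposition}

By repeating this operation one can make the evolutions before and after the
passage independent of each other.

\begin{proposition}\label{pmult}
Let $s\ge2$ and let $V\ne0$ have short range. Then
$\Sigma(t)\cdot\Sigma(t')\subset\Sigma(t+t')$ for $0<t,t'<\tau_\kappa$.
\end{proposition}

\begin{proof}
Put $Y_1=Y(-t')^*$ and $Y_2=Y(t)$. Then $Y_1=\Ad e^{-it'H_{J'}}(Y(t'))$ and
$Y_1Y_2=\Ad e^{-it'H_{J'}}(Y(t+t'))$. Call a function $\vartheta$ good if
\[
\spec(Y_1K_\vartheta^*Y_2K_\vartheta)\subset\Sigma(t+t').
\]
So $0$ is good. If unitaries with spectra in a given closed set converge strongly
to a unitary, its spectrum lies in that set. In particular, pointwise limits of
good functions are good.

Let $\vartheta$ be smooth and good. We have $K_\vartheta D_m=\tilde D_mK_\vartheta$,
where $\tilde D_m$ is formed with $e^{-i\vartheta}\varphi\in\cD$ in place of
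$\varphi$. This replacement does not change $\vartheta_\pm$. So
Proposition~\ref{pkick} gives
\[
D_m^*\,Y_1K_\vartheta^*Y_2K_\vartheta\,D_m\ \longrightarrow\
K_{\vartheta_-}^*\,Y_1K_{\vartheta'}^*Y_2K_{\vartheta'}\,K_{\vartheta_-},
\qquad\vartheta'=\vartheta+\vartheta_+-\vartheta_- .
\]
Hence $\vartheta'$ is good. Writing $q=|q|e$, one has
\[
\vartheta_+-\vartheta_-=|q|^{-1}\,V_e*|\varphi|^2,\qquad
V_e(x)=\int_\RR d\tau\;V(x+\tau e),
\]
where $V_e$ is bounded and continuous. So $\vartheta'$ is again smooth. By
iteration, $\lambda V_e*|\varphi|^2$ is good for all $\lambda>0$ and all unit
vectors $e$. Letting $|\varphi|^2$ tend in $L^1$ to a Gaussian $G$, we find that
$\lambda V_e*G$ is good.

There is a direction $e$ with $V_e\ne0$. Otherwise, integration over $e$ would give
$V*|x|^{1-s}=0$. The Fourier transform of $|x|^{1-s}$ is a non-zero multiple of
$|k|^{-1}$. So every $\psi$ with $\hat\psi\in C_c^\infty(\RR^s\setminus\{0\})$ is
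the convolution of $|x|^{1-s}$ with a Schwartz function, and $\int V\psi=0$ by
Fubini's theorem. Then $V$ would be a polynomial, hence $0$.

For this $e$ the function $\vartheta=V_e*G$ is real analytic and non-zero. It tends
to $0$ in the directions orthogonal to $e$, which exist since $s\ge2$. So it is not
constant, and $\nabla\vartheta\ne0$ almost everywhere. By the Riemann--Lebesgue
lemma, the multiplication operators $e^{-ij\vartheta}$ tend weakly to $0$ as
$j\to\infty$. All functions $j\vartheta$ are good, so Lemma~\ref{lind} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tno}]
The implication (i) $\to$ (ii) is part of Corollary~\ref{cmain}, and (ii) $\to$
(iii) is trivial. Assume (iii) and put $Z=e^{itH_J}e^{-itH}\in\cU$. Since
$\Ad e^{-itH}(\oA)=\oA$, Proposition~\ref{pnorm} gives $Z\in\oF$. Hence
\begin{equation}\label{econt}
\|e^{it(H+\gamma_u(J))}-e^{it(H+J)}\|\to0\qquad\text{as }u\to0 .
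\end{equation}
Taking adjoints, we may assume here that $t>0$.

Suppose that $J$ is not gauge invariant, and put $J'=\gamma_u(J)$ with small
$u\neq0$. Then $J-J'$ is a non-constant polynomial. It is unbounded, as its
expectation values in coherent states show. On $\cD_0$ we have
$k(Y(t/k)-1)\to it(J-J')$ strongly as $k\to\infty$. Therefore
$k\|Y(t/k)-1\|\to\infty$, whereas $k\|(Y(t/k)-1)\Omega\|$ is bounded. So
$\Sigma(t/k)$ contains points $e^{i\alpha_k}$ and $e^{i\beta_k}$ with
$|\alpha_k|\le\pi$, $k|\alpha_k|\to\infty$ and $k\beta_k$ bounded. By
Proposition~\ref{pmult},
\[
e^{ik\beta_k}\,e^{ij(\alpha_k-\beta_k)}\in\Sigma(t),\qquad j=0,\dots,k .
\]
If $\|Y(t)-1\|<1/2$, it follows that $|e^{ij(\alpha_k-\beta_k)}-1|<1$ for these $j$.
Then $\alpha_k-\beta_k$ lies within $\pi/(3k)$ of $2\pi\ZZ$, which is false for large
$k$. Thus $\|Y(t)-1\|\ge1/2$ for all small $u\ne0$, contradicting \eqref{econt}.

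Finally, let $V=0$ and $J=\phi(g)$. Then $Z$ is a multiple of $e^{i\phi(g_t)}$, where
$g_t=\int_0^td\sigma\,e^{i\sigma h}g$ and $h=-\Delta+\kappa^2x^2$. So $Z\in\oF$ implies
$g_t=0$, hence $e^{ith}g=g$. For $0<|t|<\tau_\kappa$ the Gaussian form of the kernel of
$e^{ith}$ shows that $e^{ith}g$ is real analytic. Since $g$ has compact support, $g=0$.
\end{proof}

\section{Conclusions}

Gauge invariance plays a different role for the two algebras considered here. It is
not needed for the completed resolvent algebra $\oR$. The stability of this algebra
expresses only the fact that particles at infinity decouple from the others, and for
tame interactions it can be decided in first order. The field algebra $\oF$ carries an
additional structure, the norm continuous action of the gauge group. Under the
assumptions of Theorem~\ref{tno}, every local perturbation which changes the particle
number violates this continuity. So the problem posed in \cite{Bu2} has a negative
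answer for $\oF$ and a positive answer for its completion, which has the same
observables.

\medskip
Some cases remain open. We have not proved Theorem~\ref{tno} for $s=1$ and $V\ne0$,
where the line integrals $V_e$ are constant, nor for potentials of long range, where
they may diverge. The stability of $\oR$ holds in these cases as well. We have not
decided whether tameness can be dropped from Theorem~\ref{tmain}; it was not used for
the necessity of condition (ii). Finally, our interactions have bounded kernels.
Unbounded terms can be accommodated in an admissible $H_0$ if they are gauge invariant,
but the Nelson model without ultraviolet cutoff is not covered.

\appendix
\section{Appendix}

We prove Proposition~\ref{pkick} for $t>0$. The proof for $t<0$ is the same, with the
signs of all times reversed. The passage of the cluster, which takes a time $R/m$, is a
mean field problem. At later times the mean field approximation is no longer available.
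There we need only the fact that all particles of the cluster stay far from the origin.

\subsection{Moving clusters}

Let $h=-\Delta+\kappa^2x^2$ and $G_\sigma=e^{-i\sigma h}e^{imq\cdot x}e^{i\sigma h}$.
This unitary translates positions by $m\,s_\kappa(\sigma)q$ and momenta by
$m\cos(2\kappa\sigma)q$, where $s_\kappa(\sigma)=\sin(2\kappa\sigma)/\kappa$ and
$s_0(\sigma)=2\sigma$. So $\Gamma(G_\sigma)$ commutes with $\cV$, and the Dyson series in
each sector gives
\begin{equation}\label{egal}
e^{-i\sigma H}\,\Gamma(G_0)=\Gamma(G_\sigma)\,e^{-i\sigma H}.
\end{equation}
Since $T<\tau_\kappa$, there is $c_T>0$ such that $s_\kappa(\sigma)\ge c_T\sigma$ for
$0\le\sigma\le T$.

Let $\varphi_\theta$ be the solution of the Hartree equation in the rescaled time
$\theta=m\sigma$,
\[
i\partial_\theta\varphi_\theta=(h/m+v_\theta)\varphi_\theta,\qquad
v_\theta=2V*|\varphi_\theta|^2,\qquad\varphi_0=G_0\varphi .
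\]
It exists for all times and is normalized, since $V$ is bounded. One has
$\varphi_\theta=G_{\theta/m}\tilde\varphi_\theta$, where $\tilde\varphi_\theta$ solves the
same equation with initial value $\varphi$. Fix $R>0$; the following statements hold
uniformly for $0\le\theta\le R$.

The test functions $e^{-i\theta v}\varphi$ solve the equation up to an error $O(1/m)$. So
$\tilde\varphi_\theta\to e^{-i\theta v}\varphi$ in $L^2$ by Gronwall's lemma. The norm
$\|\psi\|_h=\|(1+h)^{1/2}\psi\|$ is preserved by the linear evolution, and
$\|(V*|\psi|^2)\psi\|_h\le C\|V\|_\infty\|\psi\|^2\|\psi\|_h$. Hence
$\|\nabla\tilde\varphi_\theta\|$ is bounded uniformly in $m$. As $G_{\theta/m}$ shifts the
momentum by an amount of order $m$, an integration by parts gives the second of the
relations
\begin{equation}\label{ehar}
\|v_\theta-v(\cdot-2\theta q)\|_\infty\to0,\qquad
\langle g,\varphi_\theta\rangle=O(1/m),\quad g\in\cD .
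\end{equation}
The first follows from the convergence of $\tilde\varphi_\theta$ and from
$m\,s_\kappa(\theta/m)\to2\theta$.

\subsection{Passage of the cluster}

For $f\in\cD$ we put
$f_\theta=\exp\big(-i\int_0^\theta d\theta'\,v(\cdot-2\theta'q)\big)f\in\cD$.

\begin{lemma}\label{lpass}
For every local perturbation $J$, every $f\in\cD$ and $R>0$,
\[
\lim_{m\to\infty}\big\|e^{-iRH_J/m}D_mD(f)\Omega-D(f_R)\,e^{-iRH/m}D_m\Omega\big\|=0 .
\]
\end{lemma}

\begin{proof}
We use Hepp's method. The following computations are justified in the interaction
picture with respect to $d\Gamma(h)/m$, where all generators are bounded by powers of
$N$. Consider $U_m(\theta)=D(\sqrt m\varphi_\theta)^*e^{-i\theta H_J/m}D_m$. Its generator
is obtained from $H_J/m$ by the shift $a(x)\to a(x)+\sqrt m\,\varphi_\theta(x)$, together
with the contribution of the derivative of the Weyl operator. The latter cancels the
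linear terms coming from $H/m$, by the Hartree equation. There remains
$c_m(\theta)+Q_m(\theta)+E_m(\theta)$, where $c_m$ is a real number independent of $J$ and
\[
Q_m(\theta)=d\Gamma(h/m+v_\theta)+\iint dx\,dy\;V(x-y):\!\rho(x)\rho(y)\!:\,,\qquad
\rho(x)=\overline{\varphi_\theta(x)}\,a(x)+\varphi_\theta(x)\,a^*(x).
\]
The remainder $E_m$ consists of the cubic and quartic terms from $\cV$, which carry factors
$m^{-1/2}$ and $m^{-1}$, and of the shifted polynomial $J/m$. The shifts occurring in $J$
are $O(m^{-1/2})$ by \eqref{ehar}. Hence, for some $r\ge2$,
\[
\|E_m(\theta)\Psi\|\le Cm^{-1/2}\|(N+1)^r\Psi\| .
\]

Let $B_m(\theta)$ be the unitary propagator of the quadratic operator $Q_m(\theta)$, cf.\
\cite{He,GV}. The only terms in $Q_m$ which do not commute with $N$ create or annihilate a
pair with wave function $V(x-y)\varphi_\theta(x)\varphi_\theta(y)$, whose norm is at most
$\|V\|_\infty$. Gronwall's lemma therefore gives
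$\|(N+1)^rB_m(\theta)\Psi\|\le C\|(N+1)^r\Psi\|$ for $\theta\le R$, uniformly in $m$. With
$z_m=\exp(-i\int_0^Rd\theta\,c_m(\theta))$, Duhamel's formula yields
\begin{equation}\label{ehepp}
\|(U_m(R)-z_mB_m(R))D(f)\Omega\|=O(m^{-1/2}).
\end{equation}

Since $Q_m$ is quadratic, $B_m(\theta)D(f)=D(f^m_\theta)B_m(\theta)$, where $f_0^m=f$ and
\[
i\partial_\theta f^m_\theta=(h/m+v_\theta)f^m_\theta
+4\big(V*{\rm Re}(\overline{\varphi_\theta}f^m_\theta)\big)\varphi_\theta .
\]
The function $f_\theta$ solves this equation up to an error which is uniformly bounded in
$L^2$ and tends to $0$ for each $\theta$. For the first term this follows from
\eqref{ehar}. For the second, note that $\varphi_\theta\to0$ weakly and that the set
$\{V(x-\cdot)f_\theta:x\in\RR^s\}$ is relatively compact in $L^2$; hence
$\|V*(\overline{\varphi_\theta}f_\theta)\|_\infty\to0$. By Gronwall's lemma,
$f_R^m\to f_R$ in $L^2$.

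As $\|N^{1/2}B_m(R)\Omega\|$ is bounded, we may replace $D(f_R^m)$ by $D(f_R)$ on
$B_m(R)\Omega$. So \eqref{ehepp} becomes
\[
e^{-iRH_J/m}D_mD(f)\Omega=z_m\,D(\sqrt m\varphi_R)\,D(f_R)\,B_m(R)\Omega+o(1).
\]
The two Weyl operators commute up to a phase, which tends to $1$ by \eqref{ehar}. The
statement follows by comparison with the same formula for $J=0$ and $f=0$.
\end{proof}

\subsection{A bound on the expansion of the cluster}

The energy of a cluster at rest is at most of order $m^2$. So none of its particles should
move faster than a fixed multiple of $m$. We prove this by the wave equation method of
\cite{CGT}, which gives constants independent of the dimension of the configuration space.
The symbol $O(m^{-\infty})$ means $O(m^{-k})$ for all $k$.

\begin{lemma}\label{lspeed}
There are a constant $b$ depending only on $\|V\|_\infty$, a constant $r_0$, and vectors
$\Xi_m\in D(H)\cap P_{2m}\cF$ with the following properties. One has $\|\Xi_m\|\le1$ and
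$\|\Xi_m-D(\sqrt m\varphi)\Omega\|\to0$. Up to a vector of norm $O(m^{-\infty})$, uniformly
in $\sigma$, the wave function $e^{-i\sigma H}\Xi_m$ is supported in the set where
$|x_i|\le r_0+bm|\sigma|$ for all particles.
\end{lemma}

\begin{proof}
On $P_{2m}\cF$ we have $|\cV|\le4m^2\|V\|_\infty$. So we can define there
$A=m^{-1}(H+4m^2\|V\|_\infty)^{1/2}$. Put $\Xi=P_{2m}D(\sqrt m\varphi)\Omega$. The particle
number in the coherent state has a Poisson distribution with mean $m$, so
$\|\Xi-D(\sqrt m\varphi)\Omega\|\to0$. The shift $a\to a+\sqrt m\varphi$ shows that
\[
\|(m^{-2}H-\mu)D(\sqrt m\varphi)\Omega\|=O(m^{-1/2}),\qquad
\mu=\tfrac12\langle\varphi,v\varphi\rangle\le\|V\|_\infty .
\]
Choose a smooth even function $0\le\zeta\le1$ with support in $[-\Lambda,\Lambda]$ such that
$\zeta(\lambda)=1$ for $\lambda^2\le5\|V\|_\infty+1$. Then $\Xi_m=\zeta(A)\Xi$ satisfies
$\|\Xi_m-\Xi\|\to0$.

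Up to a phase, $e^{-i\sigma H}\Xi_m$ equals
\[
\frac1{2\pi}\int d\tau\;k(\tau)\cos(\tau A)\,\Xi,\qquad
k(\tau)=\int d\lambda\;e^{-i\tau\lambda-i\sigma m^2\lambda^2}\zeta(\lambda).
\]
If $|\tau|\ge m+4\Lambda m^2|\sigma|$, the derivative of the phase has modulus at least
$|\tau|/2$ on the support of $\zeta$, and its second derivative at most $|\tau|/(2\Lambda)$.
Integration by parts gives $|k(\tau)|\le C_l|\tau|^{-l}$ for all $l$. So these $\tau$
contribute $O(m^{-\infty})$. In each sector, $m^2A^2$ is the negative Laplacian plus a
non-negative continuous potential. The corresponding wave equation has propagation speed one,
so $\cos(\tau A)$ enlarges supports by at most the Euclidean distance $|\tau|/m$. The
statement follows with $b=4\Lambda$ and $r_0=1+\max\{|x|:x\in{\rm supp}\,\varphi\}$.
\end{proof}

\subsection{Decoupling after the passage}

We put $q_0=(b+1)/c_T$, assume $|q|\ge q_0$, and define
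$\Xi_m(\sigma)=e^{-i\sigma H}\Gamma(G_0)\Xi_m$. Then
$\Xi_m(\sigma)=e^{-i\sigma H}D_m\Omega+o(1)$. Let $\Xi_m^\circ(\sigma)$ be the restriction of
$\Xi_m(\sigma)$ to the configurations with $|x_i|\ge m\sigma-r_0$ for all particles. By
\eqref{egal} and Lemma~\ref{lspeed},
\begin{equation}\label{efar}
\sup_{0\le\sigma\le T}\|\Xi_m(\sigma)-\Xi_m^\circ(\sigma)\|=O(m^{-\infty}).
\end{equation}

Fix $f\in\cD$ and $0<\varepsilon\le1$, and put
$\Phi=K_{\vartheta_+}D(f)\Omega=\lim_{R\to\infty}D(f_R)\Omega$. The span $\cC$ of the vectors
$a^*(g_1)\cdots a^*(g_k)\Omega$, $g_i\in\cD$, is a core for $H_J$. For $\cD$ is a core for $h$,
the interaction is bounded on each $P_n\cF$, and $\cD_0$ is a core for $H_J$. Choose $p$ as in
\eqref{ecore} for $H_J$, $\Phi$ and $\cC$. There are $n$ and a ball $B$ of radius $r_1$ about
the origin such that $p(\sigma)$, $Hp(\sigma)$ and $Jp(\sigma)$ contain at most $n$ particles,
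all located in $B$. We take $B$ so large that it also contains the supports of $f$ and of the
test functions in $J$.

For a vector $\Psi$ of this kind let $a^*(\Psi)$ be the Wick polynomial in creation operators
with $a^*(\Psi)\Omega=\Psi$. Its norm on $P_{2m}\cF$ is at most $Cm^{n/2}\|\Psi\|$. If $\Xi$ has
no particles in $B$, then $a^*(\Psi)\Xi=\Psi\otimes\Xi$ in the factorization
$\cF=\cF(L^2(B))\otimes\cF(L^2(\RR^s\setminus B))$.

Consider $\Theta(\sigma)=a^*(p(\sigma))\,\Xi_m(\sigma)\in\cD_0$. Omitting the arguments, we have
\[
(i\partial_\sigma-H_J)\Theta
=\Big(a^*\big((i\partial_\sigma-H)p\big)-Ja^*(p)\Big)\Xi_m
-\Big(\cV a^*(p)-a^*(\cV p)-a^*(p)\cV\Big)\Xi_m .
\]
The norms of the two brackets on $P_{2m}\cF$ grow at most polynomially in $m$. By \eqref{efar}
we may thus replace $\Xi_m$ by $\Xi_m^\circ$. Let $R>r_0+r_1$ and $R/m\le\sigma\le t$. Then the
first term becomes $((i\partial_\sigma-H_J)p)\otimes\Xi_m^\circ$, which has norm at most
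$\varepsilon$. The second is the interaction between at most $n$ particles in $B$ and at most
$2m$ particles of the cluster. Since $\|p\|\le2$, its norm is at most
$8nm\,\nu(m\sigma-r_0-r_1)$. Integration gives
\[
\|e^{-i(t-R/m)H_J}\Theta(R/m)-\Theta(t)\|
\le\varepsilon t+8n\int_{R-r_0-r_1}^\infty dr\,\nu(r)+o(1).
\]
At the initial time, Lemma~\ref{lpass} and \eqref{efar} yield
\[
e^{-iRH_J/m}D_mD(f)\Omega=D(f_R)\Omega\otimes\Xi_m^\circ(R/m)+o(1),\qquad
\Theta(R/m)=p(0)\otimes\Xi_m^\circ(R/m)+o(1).
\]
We let first $m$ and then $R$ tend to infinity. Since $V$ has short range, the result is
\[
\limsup_{m\to\infty}\big\|e^{-itH_J}D_mD(f)\Omega-p(t)\otimes\Xi_m^\circ(t)\big\|
\le(1+t)\varepsilon .
\]

The vectors $\Xi_m^\circ(t)$ depend neither on $J$ nor on $f$, and their norms tend to $1$. We
apply the estimate to $(J,f)$ and to $(J',f')$, with a common ball $B$, and take the scalar
product. Since $\varepsilon$ is arbitrary,
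\[
\lim_{m\to\infty}\langle D(f)\Omega,\,D_m^*Y(t)D_m\,D(f')\Omega\rangle
=\langle D(f)\Omega,\,K_{\vartheta_+}^*Y(t)K_{\vartheta_+}D(f')\Omega\rangle .
\]
The vectors $D(f)\Omega$, $f\in\cD$, are total. So the unitaries $D_m^*Y(t)D_m$ converge weakly
to a unitary, hence strongly. This completes the proof of Proposition~\ref{pkick}.

\end{document}
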